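\documentclass[12pt,a4paper]{article}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Ntop}{N_X^{\mathrm{top}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\noindent{\Large\bfseries The topological Huber theorem via convexity}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Basmajian and Parlier showed that, on a closed hyperbolic surface $X$, the
primitive closed geodesics of length less than $L$ fall into asymptotically
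\[
 \frac{1}{|\Isom(X)|}\,\frac{e^L}{2L}
\]
topological types. We give a short proof based on the convexity of length
functions. It uses neither geodesic currents nor equidistribution, and it gives
a power saving in the comparison between types and geodesics.

\section{Introduction}

Huber's theorem \cite{Huber} says that a closed hyperbolic surface has
asymptotically $e^L/(2L)$ unoriented primitive closed geodesics of length less
than $L$. Those of a given topological type grow only polynomially, with
asymptotics found by Mirzakhani \cite{Mirzakhani2008,MirzakhaniOrbits}. The
number of types was determined up to a polynomial factor by Aougab and Souto
\cite{AougabSouto}, and asymptotically by Basmajian and Parlier
\cite[Theorem~1.1]{BP}. This note gives a simpler proof of the latter result,
in a slightly stronger form.

\begin{theorem}\label{thm:types}
Let $X$ be a closed orientable hyperbolic surface. Let $\G_X(L)$ be the set of
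its unoriented primitive closed geodesics of length less than $L$, and
$\Ntop(L)$ the number of topological types among them. There is
$\theta=\theta(X)<1$ such that
\[
 \Ntop(L)=\frac{|\G_X(L)|}{|\Isom(X)|}+O(e^{\theta L}).
\]
In particular, as $L\to\infty$,
\[
 \Ntop(L)\sim\frac{1}{|\Isom(X)|}\,\frac{e^L}{2L}.
\]
\end{theorem}

The proof in \cite{BP} takes place in Bonahon's space of geodesic currents
\cite{Bonahon}. Lalley's equidistribution theorem \cite{Lalley,AougabSouto}
puts most geodesics near the Liouville current, a properness theorem of
Erlandsson and Mondello \cite{EM} controls the mapping class group there, and
symmetric geodesics are counted on quotient orbifolds.

We argue one curve at a time instead. Suppose that a mapping class which is not
an isometry fails to lengthen a curve $\gamma$. Then $\gamma$ is at least as
short at another point of the orbit of $X$ in Teichm\"uller space as it is at
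$X$. By convexity, its length drops by a definite factor on the way there, and
it does so close to $X$. Thus $\gamma$ has length at most
$\theta\,\ell_X(\gamma)$ on one of finitely many fixed surfaces, and these have
only $O(e^{\theta L})$ geodesics of length less than $\theta L$. This
observation replaces both the equidistribution theorem and the properness
theorem. Its one input beyond textbook material is Weil--Petersson convexity,
due to Wolpert \cite{WolpertNielsen}, which we use through Wolf's formula
\cite{Wolf} for the second derivative of the length of a single curve. From
\cite{BP} we keep the final division into orbits of the isometry group and the
bound on symmetric geodesics, for which we give a direct proof without
orbifolds.

Several older ideas lie behind the argument. Convex length functions were
applied to mapping classes in the solutions of the Nielsen realization problem
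by Kerckhoff \cite{Kerckhoff} and Wolpert \cite{WolpertNielsen}. Thurston
observed that the length of a random geodesic of $X$ is minimized at $X$ (see
\cite{WolpertThurston}). For two fixed distinct points of Teichm\"uller space,
the curves of length less than $L$ on both are exponentially rare by work of
Bishop and Steger \cite{BishopSteger} and Burger \cite{Burger}; here a whole
orbit has to be treated at once. For free groups, Kapovich, Schupp and
Shpilrain \cite{KSS} showed that a generic word is shortest in its automorphic
orbit. Apart from Wolpert's convexity, none of these results is used below.

\section{Counting types by shortening curves}

Let $\Sigma$ be the surface underlying $X$ and $\Mod(\Sigma)$ its full mapping
class group, orientation-reversing classes included. A \emph{curve} is a
non-trivial primitive free homotopy class of unoriented loops, not necessarily
simple, and a \emph{topological type} is a $\Mod(\Sigma)$-orbit of curves.

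Let $\T$ be the Teichm\"uller space of $\Sigma$. For $Y\in\T$, write
$\ell_Y(\gamma)$ for the length of the geodesic representing $\gamma$ on $Y$,
and $\G_Y(L)$ for the set of curves with $\ell_Y(\gamma)<L$. In this notation
Huber's theorem reads
\begin{equation}\label{eq:huber}
 |\G_Y(L)|\sim \frac{e^L}{2L}\qquad\text{for every }Y\in\T.
\end{equation}
Put $G=\Isom(X)$ and $D=\diam X$. All implied constants may depend on $X$.

We use the following facts about $\T$. The first two are classical (see
\cite[Chapter~6]{Buser}), and the third is due to Wolpert
\cite{WolpertNielsen}.
\begin{itemize}
\item[(T1)] The group $\Mod(\Sigma)$ acts on $\T$ with discrete orbits, and
$\ell_{\phi^{-1}X}(\gamma)=\ell_X(\phi\gamma)$. The finite group $G$ embeds in
$\Mod(\Sigma)$ as the stabilizer of $X$.
\item[(T2)] Given $Y\in\T$ and $\varepsilon>0$, every point of $\T$ close
enough to $Y$ is $(1+\varepsilon)$-bi-Lipschitz to $Y$, by a homeomorphism
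respecting the markings.
\item[(T3)] Any two points of $\T$ are joined by a geodesic of the
Weil--Petersson metric. This is the Riemannian metric in which a tangent vector
at $Y$, viewed as a harmonic Beltrami differential $\mu$, has squared norm
$\int_Y|\mu|^2\,dA$.
\end{itemize}

\subsection{Three lemmas}

The first lemma says that length is convex, uniformly in the curve. It is read
off from Wolf's formula; bounds of the same kind appear in
\cite{WolpertBehavior}.

\begin{lemma}\label{lem:convex}
There is a positive decreasing function $k$ on $(0,\infty)$ such that, for
every unit speed Weil--Petersson geodesic $(X_t)$ and every curve $\gamma$, the
function $f(t)=\ell_{X_t}(\gamma)$ satisfies
\[
 f''(t)\geq k(\diam X_t)\,f(t).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the tangent vector at $X_t$ and $\Delta\leq0$ the Laplacian of
$X_t$. Wolf's formula \cite[Theorem~1.1]{Wolf}, valid for simple and non-simple
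closed geodesics alike, states that
\[
 f''(t)=\int_\gamma u\,ds+\int_\gamma\big((U')^2+U^2\big)\,ds,
 \qquad u=2(2-\Delta)^{-1}|\mu|^2.
\]
Here $s$ is arclength on $X_t$, and $U$ is the real periodic solution of
$U''-U=\operatorname{Im}\mu$ in Fermi coordinates along $\gamma$. The second
integral is non-negative, so it suffices to bound $u$ from below.

On the hyperbolic plane $\Hyp$, the operator $2(2-\Delta)^{-1}$ is convolution
with a positive decreasing function of the distance, namely
\[
 k(\rho)=\frac1\pi\Big(\cosh\rho\,\log\coth\frac\rho2-1\Big)
 =\frac1\pi\sum_{m\geq1}\frac{(\cosh\rho)^{-2m}}{2m+1}
\]
(twice the Green function; see \cite[Chapter~1]{Iwaniec}). Lift $u$ and $|\mu|$
to $\Hyp$. Any closed disk of radius $\diam X_t$ projects onto $X_t$, so for
every $p\in\Hyp$,
\[
 u(p)=\int_{\Hyp}k(d(p,q))\,|\mu(q)|^2\,dA(q)
 \geq k(\diam X_t)\int_{X_t}|\mu|^2\,dA=k(\diam X_t).\qedhere
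\]
\end{proof}

The second lemma is the main point of this note.

\begin{lemma}\label{lem:shorten}
There exist $Y_1,\dots,Y_n\in\T$ and $\theta\in(\frac12,1)$ with the following
property. If a curve $\gamma$ satisfies $\ell_X(\phi\gamma)\leq\ell_X(\gamma)$
for some $\phi\in\Mod(\Sigma)\setminus G$, then
\[
 \ell_{Y_j}(\gamma)\leq\theta\,\ell_X(\gamma)\qquad\text{for some }j.
\]
\end{lemma}

\begin{proof}
By (T1), we can choose $r>0$ so small that the closed Weil--Petersson ball $B$
of radius $2r$ about $X$ is compact and contains no other point of the orbit of
$X$. By (T2) and compactness, there is $K$ such that all marked surfaces in $B$
are $K$-bi-Lipschitz to $X$. Set
\[
 c=\frac{k(KD)}{K},\qquad
 \varepsilon=\min\Big\{\frac{cr^2}{2},\frac12\Big\},\qquad
 \theta=1-\varepsilon^2 .
\]
Again by (T2) and compactness, there are $Y_1,\dots,Y_n\in B$ such that each
$Y\in B$ admits an index $j$ with $\ell_{Y_j}\leq(1+\varepsilon)\,\ell_Y$ on
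all curves. All these choices depend only on $X$.

Now take $\gamma$ and $\phi$ as in the statement. By (T3) there is a unit speed
geodesic $(X_t)_{0\leq t\leq T}$ from $X$ to $\phi^{-1}X$. Since
$\phi\notin G$, its endpoint lies outside $B$, so $T>2r$. The function
$f(t)=\ell_{X_t}(\gamma)$ is convex by Lemma~\ref{lem:convex}, and
$f(T)=\ell_X(\phi\gamma)\leq f(0)$. Hence $f(2r)\leq f(0)$.

For $0\leq t\leq 2r$ we have $X_t\in B$, so $\diam X_t\leq KD$ and
$f(t)\geq f(0)/K$. Lemma~\ref{lem:convex} then gives $f''\geq c\,f(0)$ on
$[0,2r]$, and therefore
\[
 f(r)\leq\frac{f(0)+f(2r)}{2}-\frac{r^2}{2}\,c\,f(0)
 \leq(1-\varepsilon)\,f(0).
\]
For the index $j$ associated with $X_r\in B$, we get
$\ell_{Y_j}(\gamma)\leq(1+\varepsilon)f(r)\leq\theta\,\ell_X(\gamma)$.
\end{proof}

The third lemma is the bound on symmetric geodesics from \cite[Lemma~2.3]{BP}.
As in that paper, the reason for it is that such a geodesic can be recovered
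from half of itself.

\begin{lemma}\label{lem:sym}
Only $O(e^{L/2})$ curves in $\G_X(L)$ have a non-trivial stabilizer in $G$.
\end{lemma}

\begin{proof}
Write $X=\Hyp/\Gamma$, fix $o\in\Hyp$, and let $\Lambda$ be the group of all
lifts to $\Hyp$ of elements of $G$. It contains $\Gamma$ with finite index, so
by comparing areas the set
\[
 \Lambda(R)=\{s\in\Lambda: d(o,so)\leq R\}
\]
has $O(e^R)$ elements. Note that every point of $\Hyp$ is within $D$ of the
orbit $\Gamma o$.

Let $\gamma\in\G_X(L)$ be fixed by $h\in G\setminus\{1\}$. Lift its geodesic to
a line $A\subset\Hyp$. The stabilizer of $A$ in $\Gamma$ is generated by a
translation $g$ of length $\ell_X(\gamma)<L$. Some lift $s$ of $h$ preserves
$A$, and the elements $g^ms$, $m\in\mathbb Z$, are then also lifts of $h$
preserving $A$. None of them is the identity. We are free to move $A$ by an
element of $\Gamma$, conjugating $g$ and $s$ accordingly.

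Suppose first that $s$ fixes both ends of $A$. After replacing $s$ by a
suitable $g^ms$, it displaces the points of $A$ by at most $L/2$. Move $A$ so
that it passes within $D$ of $o$. Then $s\in\Lambda(L/2+2D)$. A non-trivial
isometry of $\Hyp$ fixes at most two points at infinity, so $s$ determines $A$,
and hence $\gamma$. This case accounts for $O(e^{L/2})$ curves.

Suppose now that $s$ swaps the ends of $A$. Then $s$ fixes a point $p\in A$ and
$gs$ fixes a point $q\in A$, with $d(p,q)=\ell_X(\gamma)/2$. Move $A$ so that
$d(o,p)\leq D$, and choose $a\in\Gamma$ with $d(ao,q)\leq D$. Then
$a\in\Lambda(L/2+2D)$. Each of $s$ and $s'=a^{-1}(gs)a$ fixes a point within
$D$ of $o$, so both belong to the finite set $\Lambda(2D)$. This leaves
$O(e^{L/2})$ possibilities for $g=as'a^{-1}s^{-1}$, and hence for $\gamma$.
\end{proof}

\subsection{Proof of the theorem}

Call a curve $\gamma$ \emph{good} if its stabilizer in $G$ is trivial and
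\begin{equation}\label{eq:good}
 \ell_X(\phi\gamma)>\ell_X(\gamma)
 \qquad\text{for all }\phi\in\Mod(\Sigma)\setminus G.
\end{equation}
Let $E(L)$ be the number of curves in $\G_X(L)$ that are not good. By
Lemmas~\ref{lem:shorten} and~\ref{lem:sym}, and by \eqref{eq:huber} applied to
each $Y_j$,
\[
 E(L)\leq\sum_{j=1}^n|\G_{Y_j}(\theta L)|+O(e^{L/2})=O(e^{\theta L}).
\]

The group $G$ preserves $\ell_X$ and both conditions for being good, so it acts
freely on the good curves in $\G_X(L)$. Suppose that two good curves
$\gamma,\delta$ have the same type, and label them so that
$\ell_X(\delta)\leq\ell_X(\gamma)$. If $\delta=\phi\gamma$, then
\eqref{eq:good} forces $\phi\in G$. Hence the good curves in $\G_X(L)$
represent exactly $(|\G_X(L)|-E(L))/|G|$ types. The other curves contribute at
most $E(L)$ further types, so
\[
 \left|\,\Ntop(L)-\frac{|\G_X(L)|}{|G|}\,\right|\leq E(L)=O(e^{\theta L}).
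\]
Together with \eqref{eq:huber} for $X$, this proves Theorem~\ref{thm:types}.
\qed

\subsection{Closing comments}

\begin{remark}
Types can also be taken with respect to orientation-preserving mapping classes.
By \eqref{eq:good}, two good curves then have the same type exactly when they
differ by an element of $\Isom^+(X)$. The same count gives
Theorem~\ref{thm:types} with $\Isom^+(X)$ in place of $\Isom(X)$, which
recovers the variant noted in \cite{BP}. The proof is also unchanged if one
counts curves of length at most $L$.
\end{remark}

\begin{remark}
The argument identifies the shortest representatives of most types. With
$O(e^{\theta L})$ exceptions, a curve in $\G_X(L)$ minimizes $\ell_X$ in its
type, and the only other minimizers are its images under isometries of $X$.
This statement and the first formula of Theorem~\ref{thm:types} need only the
bound $|\G_Y(L)|=O(e^L)$ for each fixed $Y$, which follows from an area
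comparison \cite[Lemma~6.6.4]{Buser}. The full strength of Huber's theorem
enters only in the last line of the proof.
\end{remark}

\end{document}
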